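\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\title{Cross-sections and localisation for Dirichlet eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
A short proof is given of the $L^1$ bound of van den Berg, Della Pietra, di Blasio and
Gavitone for the first Dirichlet eigenfunction of a horn-shaped set in $\R^m$. The bound
is deduced, with its original constants, from a one-term estimate which (i) contains no
logarithm, (ii) does not require the set to be horn-shaped, and (iii) holds for every
eigenfunction. The estimate comes from integrating Carleman's differential inequality over
the real line. Neither heat kernels nor Brownian motion are used.
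\end{abstract}

\section{Introduction}\label{sec1}

Let $m\ge2$, and let $\Omega\subset\R^m$ be open with Lebesgue measure
$0<|\Omega|<\infty$. A Dirichlet eigenfunction with eigenvalue $\nu$ is a real-valued
$u\in H_0^1(\Omega)$, always normalised by $\|u\|_2=1$, such that
\begin{equation}\label{weak}
\int_\Omega\nabla u\cdot\nabla\varphi=\nu\int_\Omega u\varphi,
\qquad \varphi\in H_0^1(\Omega).
\end{equation}
The smallest eigenvalue is written $\lambda(\Omega)$. For connected $\Omega$ it has a
unique positive eigenfunction $u_\Omega$, whose \textit{efficiency}
$E(\Omega)=\|u_\Omega\|_1/(|\Omega|\|u_\Omega\|_\infty)$ was studied by Payne and
Stakgold \cite{PS}. Since $1\le\|u_\Omega\|_1\|u_\Omega\|_\infty$,
\begin{equation}\label{eff}
\frac{1}{|\Omega|\|u_\Omega\|_\infty^2}\le E(\Omega)\le\frac{1}{|\Omega|}\|u_\Omega\|_1^2 .
\end{equation}
The last quantity also detects \textit{localisation}: it tends to $0$ along a sequence of
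sets exactly when the $L^2$ mass of the eigenfunctions concentrates on a vanishing fraction
of the volume (Lemma 3 in \cite{BDDG}). The main result of \cite{BDDG} bounds this quantity
in terms of the cross-sections of $\Omega$.

\begin{definition}\label{def1}
For $s\in\R$ let $\Omega(s)=\{x'\in\R^{m-1}:(s,x')\in\Omega\}$, and let
$\Omega'=\bigcup_{s}\Omega(s)$. The open set $\Omega$ is \textit{horn-shaped} if it is
connected, and $\Omega(s)\subset\Omega(r)$ whenever $0<r<s$ or $s<r<0$. For open
$D\subset\R^{m-1}$ put
\[
\mu(D)=\inf\{\|\nabla\varphi\|_2^2:\varphi\in C_c^\infty(D),\ \|\varphi\|_2=1\},
\qquad \mu(\emptyset)=\infty .
\]
Lebesgue measure in $\R^k$, $k<m$, is written $|\cdot|_k$.
\end{definition}

A trial function for $\Omega(s)$ is also one for all nearby cross-sections. So
$s\mapsto\mu(\Omega(s))$ is upper semicontinuous, and the sets below are measurable.

\begin{theorem}[Theorem 6 in \cite{BDDG}]\label{main}
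Suppose that $\Omega\subset\R^m$ is horn-shaped, and that $|\Omega|$ and
$|\Omega'|_{m-1}$ are finite. Let $\lambda\ge\lambda(\Omega)$ satisfy
\begin{equation}\label{hyp}
\mu(\Omega')\ge(m-1)(\lambda-\mu(\Omega')),
\end{equation}
and let $0<\varepsilon\le|\Omega|\mu(\Omega')^{m/2}$. Then
\begin{align}\label{old}
\frac{1}{|\Omega|}\|u_\Omega\|_1^2\le 2\varepsilon
&+\frac{2|\Omega'|_{m-1}}{|\Omega|}\,|T|_1\nonumber\\
&+\frac{2^{5/2}|\Omega'|_{m-1}}{|\Omega|}(\lambda-\mu(\Omega'))^{-1/2}
\big(\log\big(\varepsilon^{-1}|\Omega|\mu(\Omega')^{m/2}\big)\big)^{1/2},
\end{align}
where
\begin{equation}\label{T}
T=\Big\{x_1\in\R:\frac{\mu(\Omega(x_1/2))-\mu(\Omega')}{2(\lambda-\mu(\Omega'))}
\le\log\big(\varepsilon^{-1}|\Omega|\mu(\Omega(x_1/2))^{m/2}\big)\Big\}.
\end{equation}
\end{theorem}

We leave the points with $\Omega(x_1/2)=\emptyset$ out of $T$, which is the stronger
reading of \eqref{old}.

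The proof in \cite{BDDG} starts from the Feynman-Kac formula and the law of the maximum of
a Brownian bridge. These give a comparison between the heat kernel of $\Omega$ and those
of its cross-sections, then a pointwise bound for $u_\Omega$, and finally a bound for the
measure of its superlevel sets. Van den Berg and Bucur \cite{BB} later obtained
localisation for a large class of elongating horn-shaped sets by means of the heat content,
again using Brownian motion. Bounds for $\|u\|_1$ in terms of the spectrum of $\Omega$
itself can be found in \cite{BHV}.

We shall see that one of the first two terms in \eqref{old} always suffices by itself. The
reason is the following estimate, in which nothing is assumed about the shape of $\Omega$.

\begin{theorem}\label{new}
Let $\Omega\subset\R^m$ be open, with $0<|\Omega|<\infty$ and $|\Omega'|_{m-1}<\infty$.
If $u$ is a Dirichlet eigenfunction with eigenvalue $\nu\le\lambda$, then
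$\lambda>\mu(\Omega')$, and
\begin{equation}\label{bound}
\|u\|_1^2\le4\,|\Omega'|_{m-1}\,|S|_1,\qquad
S=\{s\in\R:\mu(\Omega(s))\le2\lambda-\mu(\Omega')\}.
\end{equation}
\end{theorem}

The idea is this. The norm $f(s)=\|u(s,\cdot)\|_2$ formally satisfies
$f''\ge(\mu(\Omega(s))-\lambda)f$, and $\int_\R f''=0$. Hence at least half of $\int_\R f$
comes from $S$, and Cauchy-Schwarz gives \eqref{bound}.

The differential inequality is classical. It originates with Carleman \cite{C}, and
versions of it have been used to prove exponential decay of eigenfunctions by Grieser and
Jerison \cite{GJ}, by Delitsyn, Nguyen and Grebenkov \cite{DNG}, who follow Maslov, and by
Beck (Proposition 4.4 and Remark 4.5 in \cite{B}). Those arguments exploit it where the
coefficient of $f$ is positive. Here it is integrated over the whole line, so that no decay
estimate is needed. We deal with the zeros of $f$ by the regularisation familiar from
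Kato's inequality \cite{K}.

Theorem \ref{new} also removes the logarithmic factors from Examples 8 and 10 in
\cite{BDDG}.

\begin{example}\label{exa1}
There is an absolute constant $c>0$ such that every open convex quadrilateral $Q_n$ with
perpendicular diagonals of lengths $1$ and $n\ge3$ satisfies
\[
c\,n^{-2/3}\le E(Q_n)\le\frac{1}{|Q_n|}\|u_{Q_n}\|_1^2\le56\,n^{-2/3}.
\]
\end{example}

\begin{example}\label{exa2}
Fix $\alpha>0$, and let
$\Omega_n=\{(x_1,x')\in\R^m:(2|x_1|/n)^\alpha+|x'|^\alpha<1\}$. Then
\[
\frac{1}{|\Omega_n|}\|u_{\Omega_n}\|_1^2=O\big(n^{-2/(\alpha+2)}\big),\qquad n\to\infty.
\]
\end{example}

The lower bound in Example \ref{exa1} is a consequence of \cite{GMS}, and shows that
\eqref{bound} has the correct order there. For convex planar sets the length scale behind
these exponents is known from \cite{GJ}; see \cite{DP} for its use in the study of the
efficiency.

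Section \ref{sec2} contains the complete proofs of both theorems. The examples, on which
those proofs do not depend, are treated in Section \ref{sec3}.

\section{Proofs of Theorems \ref{main} and \ref{new}}\label{sec2}

Let $u$, $\nu$ and $\lambda$ be as in Theorem \ref{new}. Extend $u$ by zero to an element
of $H^1(\R^m)$, write $\nabla=(\partial_1,\nabla')$, and put
\[
\mu=\mu(\Omega'),\qquad F(s)=\int u(s,x')^2\,dx',
\]
so that $\int_\R F=1$. All integrals in $x'$ are taken over $\R^{m-1}$ at $x_1=s$.

If $\varphi_k\in C_c^\infty(\Omega)$ converge to $u$ in $H^1$ then, along a subsequence,
$\varphi_k(s,\cdot)\to u(s,\cdot)$ in $H^1(\R^{m-1})$ for almost every $s$. Hence, with
$\infty\cdot0=0$,
\begin{equation}\label{slice}
\int|\nabla'u|^2\,dx'\ge\mu(\Omega(s))F(s)\quad\text{for a.e. }s.
\end{equation}

\begin{lemma}\label{lem}
Let $\eta>0$, and $g=(F+\eta)^{1/2}$. Then $g''\in L^1(\R)$, $\int_\R g''=0$, and
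\begin{equation}\label{carleman}
gg''\ge(\mu(\Omega(s))-\lambda)F\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
In the sense of distributions,
\[
\tfrac12F'=\int u\,\partial_1u\,dx',\qquad \tfrac12F''=\int|\nabla u|^2\,dx'-\nu F .
\]
The first identity follows from Fubini's theorem, and the second is \eqref{weak} with
$\varphi=h(x_1)u$, $h\in C_c^\infty(\R)$. Thus $F,F',F''\in L^1(\R)$. So $g'=F'/(2g)$ is
locally absolutely continuous, and tends to $0$ at $\pm\infty$. By Cauchy-Schwarz and
$F\le g^2$ we have $(g')^2\le\int(\partial_1u)^2\,dx'$. Therefore
\[
gg''=\tfrac12F''-(g')^2\ge\int|\nabla'u|^2\,dx'-\lambda F,
\]
and \eqref{slice} gives \eqref{carleman}. The middle expression is integrable, and
$g\ge\eta^{1/2}$. Hence $g''\in L^1(\R)$, and $\int_\R g''=g'(\infty)-g'(-\infty)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{new}]
Since $\Omega(s)\subset\Omega'$, we have $\mu(\Omega(s))\ge\mu$. Also $\partial_1u\ne0$,
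as $u$ is a non-zero element of $L^2(\R^m)$. So \eqref{slice} gives
$\lambda\ge\|\nabla u\|_2^2>\|\nabla'u\|_2^2\ge\mu$.

The coefficient of $F$ in \eqref{carleman} is at least $-(\lambda-\mu)$ on $S$, and at
least $\lambda-\mu$ off $S$. Dividing by $g$ and integrating, we obtain
\[
0\ge(\lambda-\mu)\bigg(\int_{\R\setminus S}\frac Fg-\int_S\frac Fg\bigg),
\]
where both integrals are finite because $g\ge\eta^{1/2}$. Consequently
\[
\int_\R\frac Fg\le2\int_S\frac Fg\le2\int_SF^{1/2}\le2|S|_1^{1/2}.
\]
As $\eta\downarrow0$ the left-hand side increases to $\int_\R F^{1/2}$. Cauchy-Schwarz on
each cross-section now yields
\[
\|u\|_1\le|\Omega'|_{m-1}^{1/2}\int_\R F^{1/2}\le2|\Omega'|_{m-1}^{1/2}|S|_1^{1/2}.
\qedhere
\]
\end{proof}

To deduce Theorem \ref{main} it is enough to check that the logarithm in \eqref{T} exceeds
$1$ when $\varepsilon<\frac12$. This is a crude Faber-Krahn bound, which we obtain by a
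standard Fourier argument (compare \cite{LY}).

\begin{proof}[Proof of Theorem \ref{main}]
Put $u=u_\Omega$. The three terms on the right of \eqref{old} are non-negative, and
$\|u\|_1^2\le|\Omega|$. We may therefore assume that $\varepsilon<\frac12$.

The unitary Fourier transform of $u$ satisfies
$|\hat u|^2\le(2\pi)^{-m}\|u\|_1^2\le(2\pi)^{-m}|\Omega|$. By Plancherel's theorem and
\eqref{hyp}, $|\hat u|^2$ is a probability density with
$\int|\xi|^2|\hat u|^2\,d\xi=\lambda(\Omega)\le2\mu$. Jensen's inequality gives
\[
e^{-1}\le\int_{\R^m}e^{-|\xi|^2/(2\mu)}|\hat u(\xi)|^2\,d\xi
\le(2\pi)^{-m/2}|\Omega|\mu^{m/2}.
\]
Hence $\varepsilon^{-1}|\Omega|\mu^{m/2}\ge4\pi/e>e$. If $x_1/2\in S$, then the logarithm
in \eqref{T} exceeds $1$, because $\mu(\Omega(x_1/2))\ge\mu$, while the quotient in
\eqref{T} is at most $1$. So $|T|_1\ge2|S|_1$, and \eqref{bound} implies
\[
\frac1{|\Omega|}\|u\|_1^2\le\frac{2|\Omega'|_{m-1}}{|\Omega|}\,|T|_1 .\qedhere
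\]
\end{proof}

\section{Proofs of Examples \ref{exa1} and \ref{exa2}}\label{sec3}

As in \cite{BDDG}, an admissible $\lambda$ is found by inscribing a rectangle or a
cylinder.

\begin{proof}[Proof of Example \ref{exa1}]
Place the diagonals on the coordinate axes, with the longer one on the $x_1$ axis. Then
$|Q_n|=n/2$, $|Q_n'|_1=1$, and $\mu(Q_n')=\pi^2$. For $0<\theta<1$, the cross-sections of
length at least $1-\theta$ lie over an interval of length $n\theta$, and $Q_n$ contains a
rectangle with sides $n\theta$ and $1-\theta$. The choice $\theta=n^{-2/3}\le\frac12$ gives
\[
\lambda(Q_n)\le\pi^2(1-\theta)^{-2}+\pi^2(n\theta)^{-2}\le\pi^2(1+7n^{-2/3})=:\lambda .
\]
For this $\lambda$ we have $|S|_1=n\big(1-(1+14n^{-2/3})^{-1/2}\big)\le7n^{1/3}$. The upper
bounds follow from \eqref{bound} and \eqref{eff}.

Georgiev, Mukherjee and Steinerberger \cite{GMS} proved that
$\|u_\Omega\|_\infty\le C\rho^{-1}(\rho/d)^{1/6}$ for every bounded, open, convex
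$\Omega\subset\R^2$ with inradius $\rho$ and diameter $d$, where $C$ is an absolute
constant. For $Q_n$ we have $d\ge n$, and the rectangle with $\theta=\frac12$ shows that
$\rho\ge\frac14$. Thus $\|u_{Q_n}\|_\infty^2=O(n^{-1/3})$, and \eqref{eff} gives the lower
bound.
\end{proof}

\begin{proof}[Proof of Example \ref{exa2}]
Here $|\Omega_n|=n|\Omega_1|$, and $\Omega_n'$ is the unit ball of $\R^{m-1}$. With
$\mu=\mu(\Omega_n')$, we have for $|s|<n/2$,
\begin{equation}\label{profile}
\mu(\Omega_n(s))=\mu\big(1-(2|s|/n)^\alpha\big)^{-2/\alpha}
\ge\mu\big(1+2\alpha^{-1}(2|s|/n)^\alpha\big).
\end{equation}
Let $l=n^{\alpha/(\alpha+2)}$, so that $l^{-2}=(l/n)^\alpha$. For large $n$, the cylinder
$(-l,l)\times\Omega_n(l)\subset\Omega_n$ gives
\[
\lambda(\Omega_n)\le\mu(\Omega_n(l))+\frac{\pi^2}{4l^2}=\mu+O\big((l/n)^\alpha\big).
\]
Take $\lambda=\lambda(\Omega_n)$. Then $|S|_1=O(l)$ by \eqref{profile}, and \eqref{bound}
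yields $|\Omega_n|^{-1}\|u_{\Omega_n}\|_1^2=O(l/n)=O(n^{-2/(\alpha+2)})$.
\end{proof}

\end{document}
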